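\documentclass{amsart}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1.35in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Vup}{\overline{V}}
\newcommand{\Vlo}{\underline{V}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of exit time asymptotics for SDDEs]{A short proof of the exit time asymptotics for small noise stochastic delay differential equations}
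\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{60F10, 34K50, 60H10}

\keywords{Exit time, stochastic delay differential equation, uniform large deviation principle, feedback control, exponential supermartingale}

\begin{abstract}
Weak noise eventually drives the solution of a delay differential equation out of a bounded domain attracted to an equilibrium or a periodic orbit. Lipshutz bounded the exponential growth rate of the exit time from above and below in terms of the quasipotential. We give a short proof of this theorem that uses only basic stochastic calculus. The main step is an explicit linear feedback, for which one application of It\^o's formula shows that, outside an event of probability $Ce^{-v/\ve}$, the solution is close to a controlled path of cost at most $v$. The exit time is then estimated on deterministic time intervals. No variational representation, Laplace principle, discretization of the equation or excursion decomposition is needed. Lipshutz's large deviation principle, uniform over bounded sets of initial conditions, follows in a few lines from the same estimates.
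\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}

A system with delayed feedback that has settled near a stable equilibrium or a stable oscillation can be dislodged by arbitrarily weak noise. The time this takes is a basic measure of its robustness. A standard model is the stochastic delay differential equation (SDDE)
\begin{equation}\label{eq:sdde}
	X^\ve(t)=X^\ve(0)+\int_0^tb(X^\ve_s)\,ds+\sqrt\ve\int_0^t\sigma(X^\ve_s)\,dW(s),\qquad t\ge0,
\end{equation}
whose state at time $s$ is the segment $X^\ve_s=X^\ve(s+\cdot)$ in $\bC=C([-\tau,0],\R^d)$. Suppose the equation with $\ve=0$ has an equilibrium or a periodic orbit that attracts a neighborhood of a bounded domain $\bD\subset\bC$. Lipshutz \cite{Lipshutz} proved that, for nondegenerate noise, the exit time from $\bD$ lies between $e^{\Vlo/\ve}$ and $e^{\Vup/\ve}$ on the logarithmic scale. Here $\Vlo$ is the cost of steering the system from the orbit arbitrarily close to the complement of $\bD$, and $\Vup$ is the cost of steering it out of the closure of $\bD$.

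The chief obstacle is that bounded subsets of $\bC$ need not be relatively compact. The proof in \cite{Lipshutz} starts from the variational representation of Bou\'e and Dupuis \cite{BD}, derives a Laplace principle that is uniform over bounded sets of initial conditions, and converts it into a uniform large deviation principle (LDP). Seven further lemmas prepare the exit time bounds, of which the lower one is obtained from the excursions between two small spheres around the orbit. We prove the same theorem (Theorem \ref{thm:exit} below) by a more direct route, which differs in three respects.

First, we write down a control that tracks the noise. Let
\[
	dZ=\sigma(X^\ve_t)\big(\sqrt\ve\,dW-u\,dt\big),\qquad u(t)=\lambda\,\sigma(X^\ve_t)'Z(t),\qquad Z(0)=0.
\]
By construction, $X^\ve$ solves the controlled equation $\dot x=b(x_t)+\sigma(x_t)u$, in integral form, up to the additive error $Z$. It\^o's formula gives
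\[
	\frac\lambda2|Z(t)|^2+\frac12\int_0^t|u(s)|^2ds=\ve\log\cE(t)+\frac{\lambda\ve}2\int_0^t|\sigma(X^\ve_s)|^2ds,
\]
where $\cE$ is a positive supermartingale starting at $1$. One maximal inequality therefore bounds both the error and the cost of the control, with the correct exponent. The initial condition enters only through a bound on $\sigma$, so uniformity over bounded sets is automatic.

Second, we use no excursions. For $0<v<\Vlo$ we find a time $T$ such that, from \emph{every} starting point in $\bD$, the first exit falls in $(T,T+1]$ with probability at most $Ce^{-v/\ve}$. Points near the boundary cause no trouble, because exits before time $T$ are not counted. Summing over unit time intervals gives the lower bound on the exit time.

Third, a single lemma on changing the initial segment of a controlled path (Lemma \ref{lem:steer}) supplies all the continuity of the cost that either bound requires.

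\subsection{Prior and related work}

Both theorems proved here are due to Lipshutz \cite{Lipshutz}; our contribution is the proof. The exit problem for diffusions was treated by Freidlin and Wentzell \cite[Chapter 4]{FW}; see also \cite[Section 5.7]{DZ}. For delay equations, Langevin, Oliva and de Oliveira \cite{LOO} studied additive noise, and Mohammed and Zhang \cite{MZ} proved an LDP with multiplicative noise and a fixed initial condition. Salins \cite{Salins} later gave a general criterion for uniform LDPs over noncompact sets. It can replace the passage through the Laplace principle in \cite{Lipshutz}, but its own proof rests on the variational representation and a uniform Laplace principle. Later treatments of infinite-dimensional exit problems, such as \cite{BDS,GSS}, retain the scheme of \cite{FW,DZ}. For the stochastic Landau--Lifshitz--Gilbert equation, Brze\'zniak, Gu and Li \cite{BGL} estimate exit times directly, by a change of measure and It\^o's formula for an exponential of the energy. No such explicit energy is available for \eqref{eq:sdde}.

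Several of our ingredients are borrowed. The change of measure in Lemma \ref{lem:noise}(b) and the geometric trials in Section \ref{sec:upper} are classical \cite{FW,DZ}, as is the pigeonhole step in Lemma \ref{lem:stay}, which we take in the form used in \cite[Lemma 6.6]{Lipshutz}. Lemmas \ref{lem:steer} and \ref{lem:leave} adapt the interpolation and concatenation of paths in \cite[Lemmas 6.1, 6.2 and 6.5]{Lipshutz}. Looking back over a long deterministic time interval is a familiar device in upper bounds for invariant measures \cite{Sowers,CR}.

The feedback in Lemma \ref{lem:noise}(c) also has relatives. Linear feedback is used to couple solutions of SDDEs by Hairer, Mattingly and Scheutzow \cite{HMS} and by Kulik and Scheutzow \cite{KS}. Lifshits and Setterqvist \cite{LS} study the adapted pursuit of a Brownian path at low energy. When $\sigma$ is the identity, $Z$ is an Ornstein--Uhlenbeck process and the identity above is the usual computation of its likelihood ratio. Exponential martingales with deterministic test functions, combined with exponential tightness, are a standard route to LDP upper bounds; see, e.g., \cite{CL}. We do not know of an earlier derivation of the Freidlin--Wentzell upper bound from this feedback.

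\subsection{Outline}

Section \ref{sec:delay} sets up the equations and Section \ref{sec:main} states the two theorems. Section \ref{sec:paths} contains two deterministic lemmas. Section \ref{sec:ldp} establishes the finite time estimates and deduces the uniform LDP. Section \ref{sec:exit} proves the exit time theorem from the finite time estimates; the LDP itself is not used there.

\subsection{Notation}

Fix a delay $\tau>0$ and positive integers $d,m$. We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, a prime for the transpose, and $\norm{x}_J=\sup_{t\in J}|x(t)|$. The supremum norm on $\bC=C([-\tau,0],\R^d)$ is written $\norm{\cdot}$, and $\dist$ always refers to a supremum norm. For $\mathbf A\subset\bC$ and $\eta>0$, let $\bB(\mathbf A,\eta)=\{\phi\in\bC:\dist(\phi,\mathbf A)<\eta\}$. The segment $x_t\in\bC$ of a continuous path $x$ is given by $x_t(s)=x(t+s)$, $s\in[-\tau,0]$.

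A \emph{control} is an element $u$ of $L^2([0,\infty),\R^m)$, and its \emph{cost} is $\frac12\norm{u}_2^2$. A control specified on a bounded interval is extended by zero. For $v\ge0$, let
\[
	\cU_v=\big\{u:\tfrac12\norm{u}_2^2\le v\big\}.
\]

We work on a filtered probability space $(\Omega,\cF,\{\cF_t\},P)$ that satisfies the usual conditions and carries an $m$-dimensional $\{\cF_t\}$-Brownian motion $W$. We use the maximal inequalities for a continuous nonnegative process $Y$ on $[0,T]$: for $\ell>0$, the probability $P(\sup_{t\le T}Y(t)\ge\ell)$ is at most $E[Y(T)]/\ell$ if $Y$ is a submartingale, and at most $E[Y(0)]/\ell$ if $Y$ is a supermartingale. For these, It\^o's formula and Girsanov's theorem, see \cite{RY}.

\section{Delay differential equations}\label{sec:delay}

The coefficients $b:\bC\to\R^d$ and $\sigma:\bC\to\R^{d\times m}$ satisfy the following condition throughout. In particular, they are bounded on bounded sets.

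\begin{ass}\label{ass:lip}
For some $\kappa>0$ and all $\phi,\psi\in\bC$,
\[
	|b(\phi)-b(\psi)|\le\kappa\norm{\phi-\psi},\qquad|\sigma(\phi)-\sigma(\psi)|\le\kappa\norm{\phi-\psi}.
\]
\end{ass}

\subsection{Small noise stochastic delay differential equation}

The only result on SDDEs that we quote is their well-posedness.

\begin{prop}[{\cite[Chapters II and III]{Mohammed}}]
For $\ve>0$ and $\phi\in\bC$, equation \eqref{eq:sdde} has a unique continuous adapted solution $X^{\ve,\phi}$ with $X^{\ve,\phi}_0=\phi$. For each $\ve$, the segment processes $\{X^{\ve,\phi}_t,t\ge0\}$, $\phi\in\bC$, form a time-homogeneous Markov family.
\end{prop}

\subsection{Deterministic delay differential equation}

For $\phi\in\bC$ and a control $u$, let $x^{\phi,u}$ be the continuous solution of
\begin{equation}\label{eq:control}
	x_0=\phi,\qquad x(t)=\phi(0)+\int_0^t\big(b(x_s)+\sigma(x_s)u(s)\big)\,ds,\quad t\ge0.
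\end{equation}
It exists and is unique because, for each $T$, the right side defines a contraction with constant $\frac12$ on the continuous paths with initial segment $\phi$, in the metric $\sup_{0\le t\le T}e^{-2\kappa\int_0^t(1+|u(s)|)ds}|x(t)-y(t)|$. By uniqueness, $x^{\phi,u}(s+\cdot)$ is the solution with initial segment $x^{\phi,u}_s$ and control $u(s+\cdot)$. We write $x^\phi=x^{\phi,0}$ for the solution of the uncontrolled equation.

\begin{definition}
A set $\bO\subset\bC$ is a \emph{periodic orbit} with period $p>0$ if $\bO=\{x^\ast_t:0\le t<p\}$ for a solution $x^\ast$ of the uncontrolled equation with $x^\ast(t+p)=x^\ast(t)$ for $t\ge-\tau$. Equilibria correspond to constant $x^\ast$. A set $\mathbf A\subset\bC$ is \emph{uniformly attracted} to $\bO$ if
\[
	\lim_{t\to\infty}\sup_{\phi\in\mathbf A}\dist(x^\phi_t,\bO)=0.
\]
\end{definition}

\section{Main results}\label{sec:main}

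\subsection{The rate function}

For $\phi\in\bC$, $T>0$ and $x\in C([-\tau,T],\R^d)$, let
\[
	I^\phi_T(x)=\inf\big\{\tfrac12\norm{u}_2^2:x^{\phi,u}=x\text{ on }[-\tau,T]\big\},
\]
with $\inf\emptyset=\infty$. For a set $A$ of paths, $I^\phi_T(A)$ is the infimum of $I^\phi_T$ over $A$. Since \eqref{eq:control} is uniquely solvable, this is the rate function of \cite{Lipshutz}.

\subsection{Uniform large deviation principle}

For $F,G\subset C([-\tau,T],\R^d)$ and $\eta>0$, put $F^\eta=\{x:\dist(x,F)\le\eta\}$ and $G_\eta=\{x:\dist(x,G^c)>\eta\}$. The noise may be degenerate in the following result.

\begin{theorem}[{\cite[Theorem 3.8]{Lipshutz}}]\label{thm:ldp}
Under Assumption \ref{ass:lip}, for every $T>0$, bounded $\bK\subset\bC$, closed $F$ and open $G$,
\begin{align}
	\limsup_{\ve\to0}\sup_{\phi\in\bK}\ve\log P\big(X^{\ve,\phi}|_{[-\tau,T]}\in F\big)&\le-\lim_{\eta\to0}\inf_{\phi\in\bK}I^\phi_T(F^\eta),\label{eq:ldpF}\\
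	\liminf_{\ve\to0}\inf_{\phi\in\bK}\ve\log P\big(X^{\ve,\phi}|_{[-\tau,T]}\in G\big)&\ge-\lim_{\eta\to0}\sup_{\phi\in\bK}I^\phi_T(G_\eta).\label{eq:ldpG}
\end{align}
\end{theorem}

We prove this in Section \ref{sec:ldpproof}.

\subsection{Exit time asymptotics}

Let $\bO$ be a periodic orbit with period $p$, and let $\bD\subset\bC$ be a bounded open set containing it. The \emph{quasipotential} is the least value of the rate function along paths from $\bO$ to a given segment, that is,
\[
	V(\psi)=\inf\big\{\tfrac12\norm{u}_2^2:x^{\phi,u}_T=\psi\text{ for some }\phi\in\bO,\ T>0\big\}.
\]
Set
\[
	\Vup=\inf_{\psi\notin\overline\bD}V(\psi),\qquad V_\eta=\inf_{\psi\in\bB(\bD^c,\eta)}V(\psi),\qquad\Vlo=\lim_{\eta\to0}V_\eta.
\]
The limit exists by monotonicity, and $0\le\Vlo\le\Vup$. Finally, let
\[
	\bD^s=\{\phi\in\bD:x^\phi_t\in\bD\text{ for all }t\ge0\},\qquad\rho^{\ve,\phi}=\inf\{t\ge0:X^{\ve,\phi}_t\notin\bD\}.
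\]
As $\bD$ is open, $\rho^{\ve,\phi}>T$ holds exactly when $X^{\ve,\phi}_t\in\bD$ for all $t\in[0,T]$.

\begin{ass}\label{ass:nd}
For some $c>0$, the matrix $a=\sigma\sigma'$ satisfies $\nu'a(\phi)\nu\ge c|\nu|^2$ for all $\phi\in\bC$ and $\nu\in\R^d$.
\end{ass}

Under this assumption $\sigma^+=\sigma'a^{-1}$ is a continuous right inverse of $\sigma$, and
\begin{equation}\label{eq:inverse}
	|\sigma^+(\phi)\nu|^2=\nu'a(\phi)^{-1}\nu\le|\nu|^2/c.
\end{equation}

\begin{theorem}[{\cite[Theorem 3.9]{Lipshutz}}]\label{thm:exit}
Let Assumptions \ref{ass:lip} and \ref{ass:nd} hold, and let $\bB(\bD,\eta_0)$ be uniformly attracted to $\bO$ for some $\eta_0>0$. Then $\Vup<\infty$, and for every $\phi\in\bD^s$ and $\alpha>0$,
\begin{gather*}
	\Vlo\le\liminf_{\ve\to0}\ve\log E[\rho^{\ve,\phi}]\le\limsup_{\ve\to0}\ve\log E[\rho^{\ve,\phi}]\le\Vup,\\
	\lim_{\ve\to0}P\big(e^{(\Vlo-\alpha)/\ve}<\rho^{\ve,\phi}<e^{(\Vup+\alpha)/\ve}\big)=1.
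\end{gather*}
\end{theorem}

\begin{proof}
Combine Lemmas \ref{lem:leave}, \ref{lem:upper} and \ref{lem:lower} below.
\end{proof}

\begin{remark}
The statement in \cite{Lipshutz} also assumes that $m=d$ and that $\bO$ is stable. We use neither hypothesis. (Stability follows in any case from uniform attraction and continuous dependence on the initial segment.)
\end{remark}

\section{Properties of controlled paths}\label{sec:paths}

\subsection{Approximate solutions}

The \emph{residual} of a continuous path $y$ with respect to a control $u$ is the function
\[
	r(t)=y(t)-y(0)-\int_0^t\big(b(y_s)+\sigma(y_s)u(s)\big)\,ds,\qquad t\ge0.
\]

\begin{lemma}\label{lem:gronwall}
Let $0\le t\le T$, $v\ge0$ and $u\in\cU_v$. If $y\in C([-\tau,t],\R^d)$ has initial segment $\phi$ and residual $r$ with respect to $u$, then
\[
	\norm{y-x^{\phi,u}}_{[-\tau,t]}\le e^{\kappa(T+\sqrt{2vT})}\norm{r}_{[0,t]}.
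\]
Moreover, for bounded $\bK\subset\bC$, the paths $x^{\phi,u}$ with $\phi\in\bK$ and $u\in\cU_v$ are uniformly bounded on $[-\tau,T]$.
\end{lemma}

\begin{proof}
The function $f(s)=\norm{y-x^{\phi,u}}_{[-\tau,s]}$ satisfies
\[
	f(s)\le\norm{r}_{[0,t]}+\kappa\int_0^s(1+|u(q)|)f(q)\,dq,\qquad0\le s\le t.
\]
Apply Gronwall's inequality and the bound $\int_0^T|u(q)|\,dq\le\sqrt{2vT}$. For the second assertion take $y(s)=\phi(s\wedge0)$. Its residual on $[0,T]$ is at most $M(T+\sqrt{2vT})$, where $M$ bounds $|b|$ and $|\sigma|$ on a ball about the origin containing $\bK$.
\end{proof}

\subsection{Changing the initial segment}

The point of the next lemma is that $\mu$ does not depend on a time horizon.

\begin{lemma}\label{lem:steer}
Let Assumption \ref{ass:nd} hold, and let $0\le v<v'$ and $\eta>0$. There is $\mu>0$ such that, whenever $\norm{\phi-\psi}\le\mu$ and $u\in\cU_v$, some $w\in\cU_{v'}$ satisfies
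\[
	\norm{x^{\psi,w}_t-x^{\phi,u}_t}\le\eta\qquad\text{for all }t\ge0.
\]
\end{lemma}

\begin{proof}
Write $x=x^{\phi,u}$ and $\nu=\psi(0)-\phi(0)$. Define a continuous path $y$ by $y_0=\psi$ and $y(t)=x(t)+\max(1-t,0)\,\nu$ for $t\ge0$. Then $\norm{y_t-x_t}\le\mu$ for all $t\ge0$, and $y_t=x_t$ for $t\ge1+\tau$. For almost every $t>0$ we have $\dot y(t)=b(y_t)+\sigma(y_t)u(t)+h(t)$, where
\[
	h(t)=b(x_t)-b(y_t)+\big(\sigma(x_t)-\sigma(y_t)\big)u(t)-1_{[0,1]}(t)\,\nu.
\]
Hence $y=x^{\psi,w}$ with $w(t)=u(t)+\sigma^+(y_t)h(t)$. Since $|h|\le\mu(1+\kappa+\kappa|u|)1_{[0,1+\tau]}$, the bound \eqref{eq:inverse} gives
\[
	\norm{w}_2\le\sqrt{2v}+\frac{\mu}{\sqrt c}\Big((1+\kappa)\sqrt{1+\tau}+\kappa\sqrt{2v}\Big).
\]
Choose $\mu\in(0,\eta]$ so that the right side is at most $\sqrt{2v'}$.
\end{proof}

\section{Uniform large deviation principle}\label{sec:ldp}

Assumption \ref{ass:nd} is not used in this section.

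\subsection{Tracking a stochastic integral}

\begin{lemma}\label{lem:noise}
Let $g$ be a continuous adapted $\R^{d\times m}$-valued process with $|g|\le M$. Let $T,v,\delta,\ve>0$, put $\beta=M^2T/\delta^2$, and define
\[
	R^u(t)=\sqrt\ve\int_0^tg(s)\,dW(s)-\int_0^tg(s)u(s)\,ds.
\]
\begin{itemize}
	\item[(a)] $P(\norm{R^0}_{[0,T]}<\delta)\ge1-\beta\ve$.
	\item[(b)] $P(\norm{R^u}_{[0,T]}<\delta)\ge(\frac12-\beta\ve)e^{-v/\ve}$ for every deterministic $u\in\cU_v$.
	\item[(c)] There is a random control $u$ with $P(u\in\cU_v,\ \norm{R^u}_{[0,T]}<\delta)\ge1-e^{\beta v}e^{-v/\ve}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply the maximal inequality to the submartingale $|R^0|^2$, whose mean at time $T$ is at most $\ve M^2T$.

(b) By Girsanov's theorem, $\widetilde W(t)=W(t)-\ve^{-1/2}\int_0^tu(s)\,ds$ is a Brownian motion on $[0,T]$ under an equivalent probability measure $Q$ for which
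\[
	\frac{dP}{dQ}=\exp\Big(-\frac{\xi}{\sqrt\ve}-\frac1{2\ve}\int_0^T|u(s)|^2ds\Big),\qquad\xi=\int_0^Tu(s)'\,d\widetilde W(s).
\]
Under $Q$ the variable $\xi$ is centered Gaussian, and (a) applies to $R^u=\sqrt\ve\int_0^\cdot g\,d\widetilde W$. So the event $\{\xi\le0,\ \norm{R^u}_{[0,T]}<\delta\}$ has $Q$-probability at least $\frac12-\beta\ve$. On this event $dP/dQ\ge e^{-v/\ve}$.

(c) Put $\lambda=2v/\delta^2$. Since $g$ is bounded, pathwise Picard iteration gives a continuous adapted solution $Z$ of the linear equation
\[
	Z(t)=\sqrt\ve\int_0^tg(s)\,dW(s)-\lambda\int_0^tg(s)g(s)'Z(s)\,ds,\qquad0\le t\le T.
\]
Let $u=\lambda g'Z$ on $[0,T]$, so that $Z=R^u$. Because $\lambda Z'g=u'$, It\^o's formula reads
\[
	d\big(\tfrac\lambda2|Z|^2\big)=\sqrt\ve\,u'\,dW-|u|^2dt+\tfrac{\lambda\ve}2|g|^2dt.
\]
Integrating, and using $\lambda M^2T/2=\beta v$, we get for $t\le T$
\begin{equation}\label{eq:key}
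	\frac\lambda2|Z(t)|^2+\frac12\int_0^t|u(s)|^2ds\le\ve\log\cE(t)+\ve\beta v,
\end{equation}
where
\[
	\cE(t)=\exp\Big(\frac1{\sqrt\ve}\int_0^tu(s)'\,dW(s)-\frac1{2\ve}\int_0^t|u(s)|^2ds\Big).
\]
This is a positive local martingale, hence a supermartingale, and $\cE(0)=1$. By the maximal inequality, $\sup_{t\le T}\cE(t)<e^{v/\ve-\beta v}$ with probability at least $1-e^{\beta v}e^{-v/\ve}$. In that case both terms on the left of \eqref{eq:key} stay below $v$ on $[0,T]$. Thus $\norm{Z}_{[0,T]}<\delta$ and $u\in\cU_v$.
\end{proof}

\subsection{Finite time estimates}

\begin{prop}\label{prop:tube}
Let $\bK\subset\bC$ be bounded and $T,v,\eta>0$. There is $C<\infty$ such that, for all $\phi\in\bK$ and $\ve>0$, the events
\[
	A(u)=\big\{\norm{X^{\ve,\phi}-x^{\phi,u}}_{[-\tau,T]}<\eta\big\}
\]
satisfy
\begin{itemize}
	\item[(a)] $P(A(0))\ge1-C\ve$;
	\item[(b)] $P(A(u))\ge(\frac12-C\ve)e^{-v/\ve}$ for every $u\in\cU_v$;
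	\item[(c)] $P\big(\bigcup_{u\in\cU_v}A(u)\big)\ge1-Ce^{-v/\ve}$.
\end{itemize}
\end{prop}

The union in (c) is measurable, being the event that $X^{\ve,\phi}$ lies in an open set of paths.

\begin{proof}
By Lemma \ref{lem:gronwall}, there is $N$ with $\norm{x^{\phi,u}}_{[-\tau,T]}\le N$ for all $\phi\in\bK$ and $u\in\cU_v$. Set
\[
	M=\sup\{|\sigma(\psi)|:\norm{\psi}\le N+\eta\},\qquad\delta=\eta\,e^{-\kappa(T+\sqrt{2vT})}.
\]
Neither depends on $\phi$ or $\ve$. Write $X=X^{\ve,\phi}$ and $\zeta=T\wedge\inf\{t\ge0:|X(t)|\ge N+\eta\}$. We apply Lemma \ref{lem:noise} to $g(t)=\sigma(X_{t\wedge\zeta})$, which is bounded by $M$.

By \eqref{eq:sdde}, outside a null set that does not depend on $u$, the residual of $X$ with respect to $u$ equals $R^u$ on $[0,\zeta]$. Fix an outcome outside this set, and suppose that $u\in\cU_v$ and $\norm{R^u}_{[0,T]}<\delta$. Lemma \ref{lem:gronwall} gives $\norm{X-x^{\phi,u}}_{[-\tau,\zeta]}<\eta$. In particular $|X(\zeta)|<N+\eta$, so $\zeta=T$ and the outcome lies in $A(u)$. The three assertions now follow from those of Lemma \ref{lem:noise}, with $C=\max(\beta,e^{\beta v})$.
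\end{proof}

\subsection{Proof of the uniform LDP}\label{sec:ldpproof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
Write the right side of \eqref{eq:ldpF} as $-\ell$; we may assume $\ell>0$. Given $0<v<\ell$, choose $\eta>0$ with $I^\phi_T(F^\eta)>v$ for all $\phi\in\bK$. Then every $x^{\phi,u}$ with $\phi\in\bK$ and $u\in\cU_v$ is at distance greater than $\eta$ from $F$. By Proposition \ref{prop:tube}(c), the probability in \eqref{eq:ldpF} is at most $Ce^{-v/\ve}$ for all $\phi\in\bK$. Let $\ve\to0$ and then $v\uparrow\ell$.

Now write the right side of \eqref{eq:ldpG} as $-\ell$; we may assume $\ell<\infty$. Given $v>\ell$, choose $\eta>0$ with $I^\phi_T(G_\eta)<v$ for all $\phi\in\bK$. For each $\phi\in\bK$ there is then $u\in\cU_v$ such that the ball of radius $\eta$ about $x^{\phi,u}|_{[-\tau,T]}$ lies in $G$. By Proposition \ref{prop:tube}(b), the probability in \eqref{eq:ldpG} is at least $(\frac12-C\ve)e^{-v/\ve}$. Let $\ve\to0$ and then $v\downarrow\ell$.
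\end{proof}

\section{Exit time asymptotics}\label{sec:exit}

The hypotheses of Theorem \ref{thm:exit} are in force from now on.

\subsection{Preliminary estimates}

Both lemmas of this subsection are deterministic. The first says that any budget above $\Vup$ suffices to leave $\bD$ in bounded time. The second says that, on a budget below $\Vlo$, a path that does not leave early never leaves.

\begin{lemma}\label{lem:leave}
We have $\Vup<\infty$. For every $v>\Vup$ there are $T,\eta>0$ such that, for each $\phi\in\bD$, some $u\in\cU_v$ and $t\in[0,T]$ satisfy $\dist(x^{\phi,u}_t,\bD)\ge\eta$.
\end{lemma}

\begin{proof}
Extend a segment $y_0\in\bO$ by $y(t)=y(0)+t\nu$, $0\le t\le1$. This path solves \eqref{eq:control} on $[0,1]$ with the bounded control $\sigma^+(y_t)(\nu-b(y_t))$, and $y_1\notin\overline\bD$ if $|\nu|$ is large. Thus $\Vup<\infty$.

Fix $v_0\in(\Vup,v)$. Some control $u^\ast\in\cU_{v_0}$ leads from a point $\psi^\ast\in\bO$ to a point $\chi\notin\overline\bD$ in a finite time $t^\ast$. Put $\eta=\frac12\dist(\chi,\bD)$. From any point of $\bO$ we can reach $\chi$ in time at most $p+t^\ast$ with a control in $\cU_{v_0}$: follow the orbit to $\psi^\ast$ at no cost, and then apply $u^\ast$.

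Take $\mu$ from Lemma \ref{lem:steer} for the triple $(v_0,v,\eta)$. By uniform attraction, there is $S>0$ such that $\dist(x^\phi_S,\bO)<\mu$ for all $\phi\in\bD$. By Lemma \ref{lem:steer}, some control in $\cU_v$ leads from $x^\phi_S$ to within $\eta$ of $\chi$ in time at most $p+t^\ast$. Precede it by the zero control on $[0,S]$, and take $T=S+p+t^\ast$.
\end{proof}

\begin{lemma}\label{lem:stay}
For every $v\in(0,\Vlo)$ there are $T,\eta>0$ with the following property. If $x=x^{\phi,u}$ with $u\in\cU_v$, and $x_t\in\bB(\bD,\eta)$ for all $t\in[0,T]$, then $\dist(x_t,\bD^c)\ge\eta$ for all $t>T$.
\end{lemma}

\begin{proof}
Fix $v'\in(v,\Vlo)$ and $\eta\in(0,\eta_0]$ with $V_{2\eta}>v'$. Take $\mu$ from Lemma \ref{lem:steer} for $(v,v',\eta)$. Choose $S,M>0$ such that $\dist(x^\psi_S,\bO)<\mu/2$ and $|\sigma(\psi)|\le M$ for all $\psi\in\bB(\bD,\eta_0)$. Finally, choose a positive integer $n$ with $e^{\kappa S}M\sqrt{2vS/n}\le\mu/2$, and put $T=nS$.

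Let $x$ be as in the statement. We first show that it comes close to $\bO$ by time $T$. For some $s\in\{0,S,\dots,(n-1)S\}$ we have $\int_s^{s+S}|u(q)|^2dq\le2v/n$. Put $\psi=x_s\in\bB(\bD,\eta_0)$ and $t_0=s+S\le T$. With respect to the zero control, the path $x(s+\cdot)$ has residual $\int_s^{s+\cdot}\sigma(x_q)u(q)\,dq$, which is bounded on $[0,S]$ by $M\sqrt{2vS/n}$. Lemma \ref{lem:gronwall}, applied with the zero control, gives $\norm{x_{t_0}-x^\psi_S}\le\mu/2$. Hence $\norm{x_{t_0}-\psi^\ast}<\mu$ for some $\psi^\ast\in\bO$.

Since $u(t_0+\cdot)\in\cU_v$, Lemma \ref{lem:steer} provides a path $y=x^{\psi^\ast,w}$ with $w\in\cU_{v'}$ and $\norm{y_t-x_{t_0+t}}\le\eta$ for all $t\ge0$. For $t>0$ we have $V(y_t)\le v'<V_{2\eta}$, so $\dist(y_t,\bD^c)\ge2\eta$. Therefore $\dist(x_{t_0+t},\bD^c)\ge\eta$.
\end{proof}

\subsection{Exit time upper bound}\label{sec:upper}

\begin{lemma}\label{lem:upper}
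For $\phi\in\bD$ and $\alpha>0$,
\[
	\limsup_{\ve\to0}\ve\log E[\rho^{\ve,\phi}]\le\Vup,\qquad\lim_{\ve\to0}P\big(\rho^{\ve,\phi}\ge e^{(\Vup+\alpha)/\ve}\big)=0.
\]
\end{lemma}

\begin{proof}
Let $v>\Vup$ and take $T,\eta$ from Lemma \ref{lem:leave}. Let $\psi\in\bD$, and let $u\in\cU_v$ be the control which that lemma assigns to $\psi$. If $\norm{X^{\ve,\psi}-x^{\psi,u}}_{[-\tau,T]}<\eta$, then $\rho^{\ve,\psi}\le T$. So Proposition \ref{prop:tube}(b), with $\bK=\bD$, shows that for all small $\ve$,
\[
	\inf_{\psi\in\bD}P(\rho^{\ve,\psi}\le T)\ge\tfrac14e^{-v/\ve}.
\]
The Markov property at the times $kT$ gives $P(\rho^{\ve,\phi}>kT)\le(1-\frac14e^{-v/\ve})^k$, and hence
\[
	E[\rho^{\ve,\phi}]\le T\sum_{k\ge0}P(\rho^{\ve,\phi}>kT)\le4Te^{v/\ve}.
\]
As $v>\Vup$ was arbitrary, the first assertion follows. For the second, take $v=\Vup+\alpha/2$ and use Markov's inequality.
\end{proof}

\subsection{Exit time lower bound}

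\begin{lemma}\label{lem:lower}
For $\phi\in\bD^s$ and $\alpha>0$,
\[
	\lim_{\ve\to0}P\big(\rho^{\ve,\phi}\le e^{(\Vlo-\alpha)/\ve}\big)=0,\qquad\liminf_{\ve\to0}\ve\log E[\rho^{\ve,\phi}]\ge\Vlo.
\]
\end{lemma}

\begin{proof}
The function $t\mapsto\dist(x^\phi_t,\bD^c)$ is continuous and positive, so it has a positive minimum on every interval $[0,T]$. Proposition \ref{prop:tube}(a) therefore gives
\begin{equation}\label{eq:early}
	\lim_{\ve\to0}P(\rho^{\ve,\phi}\le T)=0\qquad\text{for every }T>0.
\end{equation}
Put $t_\ve=e^{(\Vlo-\alpha)/\ve}$. If $\alpha\ge\Vlo$, then $t_\ve\le1$ and the first assertion follows from \eqref{eq:early}. Otherwise let $v=\Vlo-\alpha/2$, and take $T,\eta$ from Lemma \ref{lem:stay}.

Let $\psi\in\bD$. Suppose that $\rho^{\ve,\psi}>T$ and that $\norm{X^{\ve,\psi}-x^{\psi,u}}_{[-\tau,T+1]}<\eta$ for some $u\in\cU_v$. Then $x^{\psi,u}_t\in\bB(\bD,\eta)$ for $t\in[0,T]$, so Lemma \ref{lem:stay} gives $\dist(x^{\psi,u}_t,\bD^c)\ge\eta$ for $t>T$. It follows that $X^{\ve,\psi}_t\in\bD$ for $T<t\le T+1$, and so $\rho^{\ve,\psi}>T+1$. By Proposition \ref{prop:tube}(c), with $\bK=\bD$ and horizon $T+1$,
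\[
	\sup_{\psi\in\bD}P(T<\rho^{\ve,\psi}\le T+1)\le Ce^{-v/\ve}.
\]
For each integer $k\ge0$ we have $X^{\ve,\phi}_k\in\bD$ on $\{\rho^{\ve,\phi}>k\}$, so the Markov property at time $k$ yields
\[
	P(T+k<\rho^{\ve,\phi}\le T+k+1)\le Ce^{-v/\ve}.
\]
Summing over $0\le k\le t_\ve$, we obtain
\[
	P(\rho^{\ve,\phi}\le t_\ve)\le P(\rho^{\ve,\phi}\le T)+C(t_\ve+1)e^{-v/\ve}.
\]
The right side tends to zero, by \eqref{eq:early} and because $t_\ve e^{-v/\ve}=e^{-\alpha/(2\ve)}$ and $v>0$. This proves the first assertion. The second follows from $E[\rho^{\ve,\phi}]\ge t_\ve P(\rho^{\ve,\phi}>t_\ve)$, since $\alpha>0$ is arbitrary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD}
M.~Bou\'e and P.~Dupuis.
\newblock A variational representation for certain functionals of Brownian motion.
\newblock {\em Ann. Probab.}, 26:1641--1659, 1998.

\bibitem{BGL}
Z.~Brze\'zniak, F.~Gu, and L.~Li.
\newblock Exit times and profiles for the one-dimensional stochastic Landau--Lifshitz--Gilbert equation.
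\newblock arXiv:2610.34823, 2026.

\bibitem{BDS}
A.~Budhiraja, P.~Dupuis, and M.~Salins.
\newblock Uniform large deviation principles for Banach space valued stochastic differential equations.
\newblock arXiv:1803.00648, 2018.

\bibitem{CR}
S.~Cerrai and M.~R\"ockner.
\newblock Large deviations for invariant measures of stochastic reaction-diffusion systems with multiplicative noise and non-Lipschitz reaction term.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 41:69--105, 2005.

\bibitem{CL}
P.~Chigansky and R.~Liptser.
\newblock The Freidlin--Wentzell LDP with rapidly growing coefficients.
\newblock arXiv:math/0605365, 2006.

\bibitem{DZ}
A.~Dembo and O.~Zeitouni.
\newblock {\em Large Deviations Techniques and Applications}.
\newblock Springer, 2nd edition, 1998.

\bibitem{FW}
M.~I. Freidlin and A.~D. Wentzell.
\newblock {\em Random Perturbations of Dynamical Systems}.
\newblock Springer, 3rd edition, 2012.

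\bibitem{GSS}
I.~Gasteratos, M.~Salins, and K.~Spiliopoulos.
\newblock Uniform attraction and exit problems for stochastic damped wave equations.
\newblock arXiv:2502.01783, 2025.

\bibitem{HMS}
M.~Hairer, J.~C. Mattingly, and M.~Scheutzow.
\newblock Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations.
\newblock {\em Probab. Theory Related Fields}, 149:223--259, 2011.

\bibitem{KS}
A.~Kulik and M.~Scheutzow.
\newblock Well-posedness, stability, and sensitivities for stochastic delay equations: a generalized coupling approach.
\newblock arXiv:1808.06050, 2018.

\bibitem{LOO}
R.~Langevin, W.~M. Oliva, and J.~C.~F. de~Oliveira.
\newblock Retarded functional differential equations with white noise perturbations.
\newblock {\em Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 55:671--687, 1991.

\bibitem{LS}
M.~Lifshits and E.~Setterqvist.
\newblock Energy of taut strings accompanying Wiener process.
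\newblock arXiv:1405.1651, 2014.

\bibitem{Lipshutz}
D.~Lipshutz.
\newblock Exit time asymptotics for small noise stochastic delay differential equations.
\newblock arXiv:1710.09771, 2017.

\bibitem{Mohammed}
S.-E.~A. Mohammed.
\newblock {\em Stochastic Functional Differential Equations}.
\newblock Pitman, 1984.

\bibitem{MZ}
S.-E.~A. Mohammed and T.~Zhang.
\newblock Large deviations for stochastic systems with memory.
\newblock {\em Discrete Contin. Dyn. Syst. Ser. B}, 6:881--893, 2006.

\bibitem{RY}
D.~Revuz and M.~Yor.
\newblock {\em Continuous Martingales and Brownian Motion}.
\newblock Springer, 3rd edition, 1999.

\bibitem{Salins}
M.~Salins.
\newblock Equivalences and counterexamples between several definitions of the uniform large deviations principle.
\newblock {\em Probab. Surv.}, 16:99--142, 2019. arXiv:1712.07231.

\bibitem{Sowers}
R.~Sowers.
\newblock Large deviations for the invariant measure of a reaction-diffusion equation with non-Gaussian perturbations.
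\newblock {\em Probab. Theory Related Fields}, 92:393--421, 1992.

\end{thebibliography}

\end{document}
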